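# The price of learning the correlation in stepped-wedge designs: an entropy characterization and a design-effect law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The precision of a stepped-wedge analysis depends on a within-cluster correlation that must be learned from the trial. We determine what this costs, measured by the minimax excess mean squared error relative to generalized least squares with the true covariance. When the covariance is constrained by an arbitrary symmetric convex function class, the price is the entropy rate of a single nonparametric regression with one observation per cluster. This rate is sharp up to a logarithm in general and up to constants for classes of polynomial entropy. If correlation is known only to decay with the time gap, the price in a standard design with finely recorded time has exact order $(s/I)^{2/3}+s/I$, where $I$ is the number of clusters and $s$ is essentially the design effect. Oracle precision is thus attainable if and only if $I/s\to\infty$. If the decay is also stationary and convex, a polylogarithmic number of clusters suffices. The estimators are exactly unbiased. Their guarantees are finite-sample, need only fourth moments, and cover all linear treatment-effect structures. The lower bounds apply to all estimators.

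**Keywords:** Design effect, generalized least squares, metric entropy, minimax rate, quadratic inference function, staggered roll-out.

## 1 Introduction

A stepped-wedge trial moves clusters from control to treatment at randomized times. The best weighting of its within-cluster and between-cluster comparisons depends on how outcomes are correlated over time, which is rarely known.

Standard analyses assume a parametric form, such as exchangeable correlation (Hussey and Hughes, 2007) or exponential decay in discrete or continuous time (Kasza et al., 2019; Grantham et al., 2019). An unstructured fit avoids this choice. However, its excess variance is of the order of the number of periods divided by the number of clusters (Rao, 1967), so it breaks down when time is recorded finely.

Recently, Lyu and Wang (2026) combined machine-learning adjustment with quadratic inference functions (QIF; Qu et al., 2000), and proved that extra basis matrices do no asymptotic harm. They identified optimal learning of the correlation as largely open, and noted that the efficient score of Xia et al. (2025) involves a large inverse covariance matrix. Learned weights are asymptotically free in several other settings (Robinson, 1987; Young and Shah, 2024). To our knowledge, none of this work determines how many clusters are necessary. Minimax theory exists for structured covariance matrices and their principal subspaces (Cai et al., 2010; Koltchinskii et al., 2015; Eldar et al., 2020; Cai et al., 2021; Al-Ghattas et al., 2024). Its losses do not measure relative error in directions of small variance, which is where generalized least squares (GLS) puts its weight.

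This article gives upper and lower bounds on the price of learning the correlation. Theorem 1 shows that one entropy equation governs the price for every symmetric convex function class, and that the whole covariance matrix is no harder to learn than the weights for one contrast. Theorem 2 finds the exact rate under the sole assumption that correlation decays, and identifies the design effect as the required number of clusters. Theorem 3 shows that stationary convex decay of any shape is nearly free.

Section 2 describes two motivating settings, and Section 3 sets up the problem. Section 4 constructs the estimators, Section 5 states the results, and Section 6 discusses their limits. All proofs are in the Supplementary Material.

## 2 Motivating examples

Both examples are hypothetical.

### 2.1 Many small practices

Suppose 150 practices each recruit 200 patients over 100 weeks, with intracluster correlation (ICC) 0.02. The design effect is about 5. An unstructured weekly covariance has 5050 parameters, and the investigators will assume only that correlation weakens as visits move apart.

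### 2.2 A few large hospitals

Suppose 24 hospitals each contribute 2000 patients over two years, with ICC 0.05. The design effect is about 101. This trial has more patients than the first. Our results show that it nevertheless lies in the regime where decay alone is too weak an assumption for efficient analysis.

## 3 Definition and assumptions

There are $I$ clusters and $J$ periods. We condition on the assigned sequences $Z_i$, and suppose that each sequence $z$ in use has $I_z\ge3$ clusters. Let $Y_i\in\mathbb R^J$ collect the period averages of the outcomes in cluster $i$, after subtracting any fixed covariate prediction, such as a machine-learning fit to external data. We write $\mathrm{Id}$ for the identity matrix, $\|\cdot\|$ for the Euclidean norm, and $c,C$ for positive universal constants that may change between occurrences.

**Assumption 1. (Mean model)** The $Y_i$ are independent, with $EY_i=\mu+D_{Z_i}\beta$ for known matrices $D_z$ and unknown $(\mu,\beta)$. The target $\theta$ is a nonzero estimable linear function of $\beta$.

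**Assumption 2. (Moments)** The errors $e_i=Y_i-EY_i$ have a common covariance $\Sigma$, and $E(v^\top e_i)^4\le\kappa(v^\top\Sigma v)^2$ for all $v$ and a known $\kappa\ge3$.

Assumption 1 covers constant, duration-specific, period-specific and saturated effects. A common covariance holds for identically distributed clusters with additive effects. Assumption 2 is needed for precision but not for unbiasedness.

Call weights $w=(w_z)$ *unbiased* if $\sum_zw_z^\top(\mu+D_z\beta)=\theta$ for all $(\mu,\beta)$. Let $w(\Sigma)$ minimize $\sum_zw_z^\top\Sigma w_z/I_z$ among them, and let $V^*(\Sigma)$ be the minimum. The oracle GLS estimator is $\theta^*=\sum_zw_z(\Sigma)^\top\bar Y_z$, where $\bar Y_z$ is the mean in sequence $z$. For normal errors, $V^*(\Sigma)$ is the Cramér–Rao bound. The *price* of a class $\mathcal C$ of covariance matrices is

$$
\mathsf P(\mathcal C)=\inf_{\hat\theta}\ \sup\ \frac{E(\hat\theta-\theta)^2}{V^*(\Sigma)}-1 .
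$$

The infimum is over all estimators, and the supremum is over all laws satisfying Assumptions 1–2 with $\Sigma\in\mathcal C$. We study three kinds of class.

**General classes.** Transform the data so that a known working covariance becomes $\mathrm{Id}$. Let $\mathcal F\subset\mathbb R^J$ be compact, convex and symmetric about zero, with $R=\max_{f\in\mathcal F}\|f\|\ge1$. Define

$$
\mathcal C(\mathcal F)=\{\Sigma\succeq\mathrm{Id}/2:\ (\Sigma-\mathrm{Id})v\in\mathcal F\text{ whenever }\|v\|\le1\}.
$$

Let $H(t)$ be the logarithm of the least number of Euclidean balls of radius $t$ that cover $\mathcal F$.

**Decaying correlation.** The class $\mathcal D(s)$ consists of the matrices $\Sigma=\Gamma+\mathrm{diag}(1/\nu_j)$, where the cluster-level covariance $\Gamma$ is positive semidefinite and

$$
0\le\Gamma_{j'k'}\le\Gamma_{jk}\le\tau^2\qquad\text{whenever }j'\le j\le k\le k'.
$$

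The precisions $\nu_j$ and the bound $\tau^2$ are known, and $s=\tau^2\sum_j\nu_j\ge1$. Neither stationarity nor smoothness is imposed. In a cross-sectional trial with $N$ individuals per cluster and ICC at most $\rho$,

$$
s=\frac{N\rho}{1-\rho},\qquad\text{so}\qquad 1+s=\frac{1+(N-1)\rho}{1-\rho}.
$$

The last numerator is the classical design effect. We always multiply coordinate $j$ by $\nu_j^{1/2}$, after which $\mathrm{Id}\preceq\Sigma\preceq(1+s)\mathrm{Id}$.

**Stationary convex decay.** For equal $\nu_j$, the class $\mathcal S(s)\subset\mathcal D(s)$ further requires $\Gamma_{jk}$ to be a convex function of $|j-k|$. It contains the exchangeable, nested exchangeable and exponential-decay structures and all their mixtures.

## 4 Estimators

### 4.1 Covariance learning with a test set

Write $\|v\|_\Sigma^2=v^\top\Sigma v$ and

$$
\delta(\Sigma',\Sigma)=\max_{v\ne0}\frac{|v^\top(\Sigma'-\Sigma)v|}{\|v\|_\Sigma^2}.
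$$

Let $\delta_{\mathcal N}$ be the same maximum over a finite set $\mathcal N$ of nonzero vectors. For $0<\varepsilon\le1/2$ and $\Lambda\ge1$, call $\mathcal N$ an $(\varepsilon,\Lambda)$ *test set* for $\mathcal C$ if

$$
\delta(\Sigma',\Sigma)\le\max\{\varepsilon,\ \Lambda\,\delta_{\mathcal N}(\Sigma',\Sigma)\}\qquad\text{for all }\Sigma,\Sigma'\in\mathcal C. \tag{1}
$$

Fitting a model along a restricted family of directions follows Yatracos (1985) and Chen et al. (2018). The work lies in finding small test sets.

Let $\mathcal C$ be compact and convex, with $\mathrm{Id}\in\mathcal C$, and put $\eta=\varepsilon/(4\Lambda)$. Given a set of training clusters, proceed as follows.

1. Form as many disjoint pairs as possible within each sequence, and take the differences $(Y_i-Y_{i'})/\sqrt2$.
2. Group the differences into as many blocks of size $\lceil4\kappa/\eta^2\rceil$ as possible.
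3. For $v\in\mathcal N$, average the squared inner products with $v$ in each block. Let $\hat\sigma^2(v)$ be the median of these averages (see Lugosi and Mendelson, 2019).
4. Let $\hat\Sigma$ be the matrix of least Frobenius norm in $\mathcal C$ that satisfies

$$
|v^\top\hat\Sigma v-\hat\sigma^2(v)|\le\eta\,v^\top\hat\Sigma v\qquad\text{for all }v\in\mathcal N. \tag{2}
$$

If there is no block or no such matrix, set $\hat\Sigma=\mathrm{Id}$.

### 4.2 Cross-fitted generalized least squares

We use a form of cross-fitting (Chernozhukov et al., 2018). Number the clusters of sequence $z$ cyclically from $0$ to $I_z-1$. For $x\in[0,1)$, hold out the $\lfloor I_z/2\rfloor$ consecutive clusters starting at $\lfloor xI_z\rfloor$, and let $\bar Y_z^x$ be their mean. Compute $\hat\Sigma_x$ from all remaining clusters, and set

$$
\hat\theta=\int_0^1\sum_zw_z(\hat\Sigma_x)^\top\bar Y_z^x\,dx. \tag{3}
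$$

The integral is a weighted average over at most $I$ splits.

**Proposition 1.** *Suppose $\mathrm{Id}/2\preceq\Sigma\preceq(1+R)\mathrm{Id}$ for all $\Sigma\in\mathcal C$, and let $\mathcal N$ be an $(\varepsilon,\Lambda)$ test set. Under Assumption 1, $\hat\theta$ is unbiased. If Assumption 2 also holds with $\Sigma\in\mathcal C$, and*

$$
I\varepsilon^2\ge C_0\,\kappa\Lambda^2\log\{2|\mathcal N|(1+R)/\varepsilon\} \tag{4}
$$

*for a universal constant $C_0$, then*

$$
\mathrm{Var}(\hat\theta)-V^*(\Sigma)=E(\hat\theta-\theta^*)^2\le7\varepsilon^2V^*(\Sigma).
$$

## 5 Finite-sample results

Our first result describes the price for general classes.

**Theorem 1.** *(a) For every design and estimand, and every $t>0$ with $\kappa\{t^2+H(t)/I\}\le c$,*

$$
\mathsf P\{\mathcal C(\mathcal F)\}\le C\kappa\Big\{t^2+\frac{H(t)}I\Big\}.
$$

*The bound is attained by (3), with covariance estimates that do not depend on the effect structure or the estimand.*

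*(b) Consider a design with two sequences and a constant effect. Suppose the unit vector along $D_1-D_2$ belongs to $\mathcal F$. Then for every $t>0$, even with normal errors,*

$$
\mathsf P\{\mathcal C(\mathcal F)\}\ge c\min\Big\{1,\ t^2,\ \frac{H(t/2)-H(t)-5}I\Big\}.
$$

To compare the two bounds, let $t_I=\inf\{t:H(t)\le It^2\}$, and suppose $\kappa t_I^2$ is small. We have $H(t_I/2)>It_I^2/4$ and $H(R)=0$. Hence one of the $\ell=\lceil\log_2(2R/t_I)\rceil$ increments $H(t/2)-H(t)$ at $t=t_I,2t_I,4t_I,\dots$ is at least $It_I^2/(4\ell)$. In the setting of (b), this gives

$$
c\,(t_I^2/\ell-20/I)\ \le\ \mathsf P\{\mathcal C(\mathcal F)\}\ \le\ C\kappa\,t_I^2 .
$$

If $H$ falls to half of $H(t_I/2)$ within a bounded number of doublings, as it does for polynomial entropy, then $\ell$ can be replaced by a constant. The quantity $t_I^2$ is Le Cam's rate for regression over $\mathcal F$ from $I$ observations (see Yang and Barron, 1999).

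For example, suppose $\Sigma=\Gamma+\mathrm{diag}(1/\nu_j)$ and the columns of $\Gamma/\tau^2$ lie in a symmetric convex class with $L_2$ entropy $O(t^{-\gamma})$. Then $H(t)=O\{(s/t)^\gamma\}$, and the price is $O\{(s^\gamma/I)^{2/(2+\gamma)}\}$ once this is small. The coordinates may also be period-by-covariate cells, so the result applies to flexible models of covariate-dependent correlation.

The next result covers decaying correlation at every sample size. In the *standard design*, $r\ge2$ sequences of equal size cross over in turn at the boundaries of $r+1$ steps of equal length.

**Theorem 2.** *Let $\psi=(s/I)^{2/3}+s/I$.*

*(a) For every $J$, design and estimand, $\mathsf P\{\mathcal D(s)\}\le C_\kappa\psi$, where $C_\kappa$ depends only on $\kappa$. The bound is attained by an unbiased estimator.*

*(b) Consider the standard design with a constant effect and equal $\nu_j$. There is $J_0\le32I$ such that, for every multiple $J$ of $J_0$ and even with normal errors,*

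$$
\mathsf P\{\mathcal D(s)\}\ge c\min\{\psi,\ (s/r)^2\}.
$$

*In the setting of (b), the price therefore has exact order $\psi$ whenever $r^3\le s^2I$. For any number of sequences, it tends to zero if and only if $s/I\to0$.*

Theorem 2 gives the design effect a second meaning: it is the number of clusters needed to learn the correlation. When $I\gg s$, nothing is lost however finely time is recorded. When $I\ll s$, every method loses a factor of order $s/I$ at some decaying correlation. This includes mixed models, QIF with any bases, and weights chosen by machine learning. Individual-level records do not help, since period averages are sufficient in the normal model. Larger clusters raise $s$, and so make the oracle harder to match.

A stronger shape constraint changes the answer.

**Theorem 3.** *Let $J\ge4$. For every design and estimand,*

$$
\mathsf P\{\mathcal S(s)\}\le\frac{C\kappa(\log J)^2\log(JsI)}I
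$$

*whenever the right side is at most one. The bound is attained by (3). Each $\hat\Sigma_x$ solves a convex quadratic program with $J$ variables and $O\{J(\log J)^2\log(2+s)\}$ linear constraints.*

The class $\mathcal S(s)$ has $J$ free parameters and condition number up to $1+s$. Both enter the bound only through logarithms, and the analyst does not choose a form for the decay.

**Remark 1.** The lower bound in Theorem 2 requires enough periods. If $J\ll I$, an unstructured fit is already efficient for normal data. Theorem 2 describes what happens when that option is unavailable.

## 6 Discussion

We have determined how many clusters it takes to learn the correlation well enough for oracle precision. The answer is an entropy equation in general, the design effect under decay alone, and at most a polylogarithmic number under stationary convex decay.

The results have limits. The benchmark is the best linear analysis of period averages with a common covariance, and the covariate adjustment is held fixed. We do not treat weights that adapt to realized cluster sizes, missing cluster-periods, or sequences with fewer than three clusters. The test sets behind Theorems 1 and 2 are exponentially large, and we do not know whether the rate $\psi$ is attainable in polynomial time. The constants are not optimized, so the theorems give orders of magnitude and not sample-size formulas.

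# Supplementary Material

## A Variance of the cross-fitted estimator

We prove Proposition 1.

**Part I (Covariance error).** Each split has at least $I/6$ training pairs. Their scaled differences are independent, with mean zero, covariance $\Sigma$, and kurtosis at most $(\kappa+3)/2\le\kappa$ in every direction.

By Chebyshev's inequality, a block average misses $\|v\|_\Sigma^2$ by more than $\eta\|v\|_\Sigma^2$ with probability at most $1/4$. By Hoeffding's inequality, the median of $m$ blocks does so with probability at most $e^{-m/8}$. Here $m\ge I\varepsilon^2/(390\kappa\Lambda^2)-1$. By (4), all $|\mathcal N|$ medians are accurate outside an event of probability at most $\varepsilon^2/\{4(1+R)^2\}$.

When they are accurate, $\Sigma$ satisfies (2), and hence so does $\hat\Sigma$. Then $\delta_{\mathcal N}(\hat\Sigma,\Sigma)\le2\eta/(1-\eta)\le\varepsilon/\Lambda$, and (1) gives $\delta(\hat\Sigma,\Sigma)\le\varepsilon$.

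**Part II (Weight error).** This is the usual Kantorovich–Wielandt argument. Put $\langle w,w'\rangle_\Sigma=\sum_zw_z^\top\Sigma w'_z/I_z$, with norm $|\cdot|_\Sigma$. Let $w^*=w(\Sigma)$, $\hat w=w(\hat\Sigma)$ and $d=\hat w-w^*$. Optimality gives $\langle d,w^*\rangle_\Sigma=0=\langle d,\hat w\rangle_{\hat\Sigma}$. In particular $|\hat w|_\Sigma^2=V^*+|d|_\Sigma^2$.

If $\delta(\hat\Sigma,\Sigma)\le\varepsilon$, then

$$
|d|_\Sigma^2=\langle d,\hat w\rangle_\Sigma-\langle d,\hat w\rangle_{\hat\Sigma}\le\varepsilon|d|_\Sigma|\hat w|_\Sigma ,
$$

so $|d|_\Sigma^2\le V^*\varepsilon^2/(1-\varepsilon^2)$. In all cases, $\Sigma$ and $\hat\Sigma$ are within a factor $2(1+R)$ of each other, so $|d|_\Sigma^2\le|\hat w|_\Sigma^2\le4(1+R)^2V^*$. With Part I, $E|d|_\Sigma^2\le(7/3)\varepsilon^2V^*$.

**Part III (Averaging over splits).** Since $\int\bar Y_z^x\,dx=\bar Y_z$ and both sets of weights are unbiased,

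$$
\hat\theta-\theta^*=\int_0^1T_x\,dx,\qquad T_x=\sum_zd_z^\top\bar e_z^x .
$$

Here $\bar e_z^x$ is the mean held-out error, and $d$ is a bounded function of the training data. Thus $T_x$ has mean zero given the training data, which proves unbiasedness.

Because $\mathrm{Cov}(\bar e_z^x,\bar Y_z)=\Sigma/I_z$, we have $E\{T_x(\theta^*-\theta)\}=E\langle d,w^*\rangle_\Sigma=0$. Because $\lfloor I_z/2\rfloor\ge I_z/3$, we have $ET_x^2\le3E|d|_\Sigma^2\le7\varepsilon^2V^*$. Jensen's inequality finishes the proof. ∎

## B Proofs

### B.1 Proof for Theorem 1

We first show that the direction in which two members of the class differ most lies in a multiple of $\mathcal F$. We then discretize these directions, and finally prove the lower bound.

**Part I (The worst direction).** Let $\Sigma,\Sigma'\in\mathcal C(\mathcal F)$ with $\delta=\delta(\Sigma',\Sigma)>\varepsilon$. There is a unit vector $v$ with $(\Sigma'-\Sigma)v=\lambda\Sigma v$ and $|\lambda|=\delta$. Rearranging,

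$$
\lambda v=(\Sigma'-\mathrm{Id})v-(1+\lambda)(\Sigma-\mathrm{Id})v\in(2+\delta)\mathcal F .
$$

Hence $v$ belongs to $\mathcal V=\{v\in(3/\varepsilon)\mathcal F:\|v\|=1\}$.

**Part II (A test set).** We need a net of $\mathcal V$ that is accurate in every norm $\|\cdot\|_\Sigma$ at once. Let $N(K,K')$ be the least number of translates of $K'$ that cover $K$. Let $\mathbb B$ be the Euclidean unit ball, and let $K^\circ$ be the polar of $K$. Artstein, Milman and Szarek (2004) proved that there are universal $a,b>0$ such that every symmetric convex body $K$ satisfies

$$
\log N(\mathbb B,a^{-1}K^\circ)\le b\log N(K,\mathbb B).
$$

Apply this to $K=(2/a)\mathcal F$, within the span of $\mathcal F$ if necessary. It covers $\mathbb B$ by at most $e^{bH(a/2)}$ translates of $\mathcal F^\circ/2$. Also, $e^{H(\varepsilon/600)}$ balls of radius $1/200$ cover $\mathcal V$.

Intersect the two covers, and choose one point of $\mathcal V$ from each intersection that meets $\mathcal V$. This gives a set $\mathcal N$ with $\log|\mathcal N|\le CH(c\varepsilon)$. For each $v\in\mathcal V$ there is $v_0\in\mathcal N$ such that $y=v-v_0$ has $\|y\|\le1/100$ and $\max_{f\in\mathcal F}f^\top y\le1$.

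Since $(\Sigma-\mathrm{Id})y\in\|y\|\mathcal F$ and $\|v\|_\Sigma^2\ge1/2$,

$$
\|y\|_\Sigma^2\le\|y\|^2+\|y\|\le\|v\|_\Sigma^2/49 .
$$

For the vector $v$ of Part I, it follows that

$$
\frac{|v_0^\top(\Sigma'-\Sigma)v_0|}{\|v_0\|_\Sigma^2}\ge\delta\,\frac{1-2/7-1/49}{(8/7)^2}\ge\frac\delta2 .
$$

Thus $\mathcal N$ is an $(\varepsilon,2)$ test set.

Take $\varepsilon^2=C\kappa\{t^2+H(t)/I\}$ with $C$ large. The hypothesis of (a) ensures $\varepsilon\le1/2$, and $\log|\mathcal N|\le CH(t)$. Since $\mathcal F$ contains a segment of length $2R$, we have $H(t)\ge\log(R/t)$, and hence $\log\{2(1+R)/\varepsilon\}\le2H(t)$. So (4) holds, and Proposition 1 proves (a).

**Part III (A packing).** Let $u\in\mathcal F$ be the unit vector in (b). Let $\zeta^2$ be the minimum displayed there, which we may assume is positive.

Some ball of radius $t$ contains $M\ge e^{H(t/2)-H(t)}$ points $p_k\in\mathcal F$ that are $t/2$-separated. The points $g_k=\zeta(p_k-p_1)/(2t)$ lie in $\mathcal F$, have norm at most $\zeta$, and are $\zeta/4$-separated. At least $M/16$ of them have $u^\top g_k$ in a common interval of length $\zeta/8$. For these, put

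$$
f_k=\{g_k-(u^\top g_k)u\}/8 .
$$

The $f_k$ lie in $\mathcal F/4$, are orthogonal to $u$, have norm at most $\zeta/8$, and are $\zeta/64$-separated. For $f$ among them, define

$$
\Sigma_f=\mathrm{Id}+uf^\top+fu^\top+\|f\|^2uu^\top .
$$

Then $\Sigma_f\succeq(7/8)\mathrm{Id}$ and $(\Sigma_f-\mathrm{Id})\mathbb B\subset(1/8+1/4+1/64)\mathcal F$, so $\Sigma_f\in\mathcal C(\mathcal F)$. Under $e\sim N(0,\Sigma_f)$, the projection $x$ of $e$ on $u^\perp$ is standard normal, and $u^\top e=f^\top x+\xi$ with independent $\xi\sim N(0,1)$.

**Part IV (Lower bound).** Restrict to the submodel in which the average of the $EY_i$ is zero. Then $EY_i=\theta\alpha_iu$ for known scalars $\alpha_i$. Rescale $\theta$ so that $\|\alpha\|=1$, which makes $V^*(\Sigma_f)=1$. After an orthogonal transformation of the clusters, we observe

$$
y_1=\theta+f^\top x_1+\xi_1,
$$

together with data $\mathcal T$ consisting of $x_1$ and $I-1$ independent $N(0,\Sigma_f)$ vectors.

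Let $f$ be uniform on the packing, and let $\theta$ be uniform on $[-L,L]$. The posterior law of $y_1-\theta$ is its law given $\mathcal T$, restricted to $[y_1-L,y_1+L]$. Letting $L\to\infty$ and using Fatou's lemma, the minimax risk is at least

$$
E\,\mathrm{Var}(f^\top x_1+\xi_1\mid\mathcal T)=1+E\|f-E(f\mid\mathcal T)\|^2 .
$$

The equality holds because $x_1$ is standard normal and independent of $f$ and the other vectors.

The mutual information between $f$ and $\mathcal T$ is at most $I\max_k\|f_k\|^2/2\le I\zeta^2/128$, while $\log(M/16)\ge I\zeta^2+2$. By Fano's inequality, every guess of $f$ is wrong with probability at least $1/2$. The last expectation is therefore at least $(\zeta/128)^2/2$. ∎

### B.2 Proof for Theorem 2

**Part I (Upper bound).** Let $\nu=\sum_j\nu_j$ and $p_j=\nu_j/\nu$. After rescaling,

$$
\{(\Sigma-\mathrm{Id})v\}_j=\nu_j^{1/2}\sum_k\Gamma_{jk}\nu_k^{1/2}v_k,\qquad\sum_k\nu_k^{1/2}|v_k|\le\nu^{1/2}\|v\| .
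$$

Each column of $\Gamma/\tau^2$ is unimodal, so it is a difference of two nondecreasing sequences with values in $[0,1]$. Hence $\mathcal D(s)\subset\mathcal C(\mathcal F)$ for

$$
\mathcal F=\Big\{\big(s\,p_j^{1/2}(m_j-m'_j)\big)_j:\ m,m'\text{ nondecreasing with values in }[0,1]\Big\}.
$$

Monotone $[0,1]$-valued functions have entropy at most $C/t$ in $L_2$ of any probability measure (van der Vaart and Wellner, 1996, Theorem 2.7.5). Thus $H(t)\le Cs/t$. Theorem 1(a) with $t=(s/I)^{1/3}$ proves the claim when $s\le c_\kappa I$, for some $c_\kappa>0$.

Suppose next that $s>c_\kappa I\ge1$. Add independent $N(0,\lambda\,\mathrm{Id})$ noise to each $Y_i$, where $1+\lambda=s/(c_\kappa I)$. This replaces $s$ by $c_\kappa I$, preserves the kurtosis bound, and multiplies $V^*$ by at most $1+\lambda$. Apply the preceding case, and average the estimator over the added noise. The price is at most $C_\kappa s/I$.

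Finally, if $c_\kappa I<1$, the weights $w(\mathrm{Id})$ have variance at most $(1+s)V^*$, and $s\le s/(c_\kappa I)$.

**Part II (A family of decaying covariances).** The idea is to hide a dependence between an early contrast and an unknown late contrast beneath a steep covariance of rank two.

Let $K$ be a multiple of $3(r+1)$, chosen in Part IV, and let $J$ be a multiple of $J_0=8K$. Divide the periods into $8K$ equal *cells*, and divide these into consecutive groups of four. Each step of the design and each sixth of the trial is a union of groups. Let $\Pi$ be the projection onto vectors that are constant on cells.

Assign an angle $\vartheta_j$ to each period. On the first three sixths of the trial the angles are $0$, $\pi/8$ and $\pi/4$. On cell $l=0,\dots,4K-1$ of the second half the angle is $5\pi/16+l\pi/(32K)$. Define the positive semidefinite matrix

$$
B_{jk}=\frac s{2J}\cos(\vartheta_j-\vartheta_k).
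$$

Let $u$ be the unit vector that is proportional to $1,\,-2\cos(\pi/8),\,1$ on the first three sixths and is zero afterwards. For each of the $K$ groups in the second half, choose a unit vector $v_k$ that is supported on the group, constant on cells, and orthogonal to $\mathbf 1$, $\cos\vartheta$ and $\sin\vartheta$. The vectors $u,v_1,\dots,v_K$ are orthonormal and lie in the null space of $B$.

For $b\in[-K^{-1/2},K^{-1/2}]^K$, put $f=\sum_kb_kv_k$. Then $\|f\|\le1$, $\sqrt J|f_j|\le3$ and $\sqrt J|u_j|\le2$. With $\lambda=c_1s/K$ and $q=\lambda/(1+\lambda)$, define

$$
\Sigma_b=\mathrm{Id}+B+\lambda\Pi+G_b,\qquad G_b=\lambda(uf^\top+fu^\top)-q\lambda(1-\|f\|^2)uu^\top .
$$

For a small universal $c_1\le1$, three checks show that $\Sigma_b\in\mathcal D(s)$.

*Positive semidefiniteness.* On the span of $u,v_1,\dots,v_K$, the Schur complement of the $v$-block of $\lambda\Pi+G_b$ is $\lambda(1-q)(1-\|f\|^2)\ge0$. On the orthogonal complement, $G_b$ vanishes.

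*Size.* The entries of $JB$ lie in $[(s/2)\cos(7\pi/16),\,s/2]$. Those of $J\lambda\Pi$ lie in $[0,8c_1s]$, and those of $JG_b$ lie in $[-6\lambda,6\lambda]$. So the entries of $J(\Sigma_b-\mathrm{Id})$ lie in $[0,s]$.

*Decay.* The matrix $\Pi$ decays. The entries of $B+G_b$ depend on the indices only through their angles. Move one index one period away from the other, and suppose the angular gap grows from $\phi$ to $\phi'$. If the new pair lies in the second half, then $G_b$ vanishes at both pairs and $B$ decreases. Otherwise $\phi'\ge\pi/16$ and $\phi'-\phi\ge\pi/(32K)$. Then $JB$ falls by at least $s\sin(\pi/32)\sin\{\pi/(64K)\}$. This exceeds $12\lambda$, which bounds the change in $JG_b$.

**Part III (Oracle information).** Take normal errors and restrict to the submodel $EY_i=\theta a_i$. Here $a_i$ is the treatment indicator vector of cluster $i$, centered across clusters and divided by $\sqrt J$. It has norm at most one and is constant on groups. It therefore lies in the range of $\Pi$ and is orthogonal to every $v_k$.

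Let $\alpha_i=u^\top a_i$, $y_i=u^\top Y_i$ and $X_{ik}=v_k^\top Y_i$. Direct calculation gives

$$
y=\theta\alpha+qXb+\xi, \tag{5}
$$

where the $X_{ik}\sim N(0,1+\lambda)$ and $\xi_i\sim N(0,1+q)$ are independent. The remaining coordinates are independent of $(X,y)$, and their law does not involve $b$. Since $\mathrm{Id}+B+\lambda\Pi\succeq\mathrm{Id}+\lambda\Pi$, they carry information $A_0\le I/(1+\lambda)$ about $\theta$. Hence, for every $b$,

$$
V^*(\Sigma_b)=\frac1{A+A_0},\qquad A=\frac{\|\alpha\|^2}{1+q}.
$$

We claim that $A\ge cI$. View $\sqrt Ju$ as a step function on $[0,1]$, and let $U(t)$ be its integral over $[t,1]$. Then $\|\alpha\|^2/I$ is the variance of $U\{z/(r+1)\}$ for $z$ uniform on $\{1,\dots,r\}$. Now $U$ vanishes on $[1/2,1]$. It is nonzero at every rational point of $(0,1/2)$, because $\cos(\pi/8)$ is irrational. The variance is thus positive for each $r\ge2$, and it has a positive limit as $r\to\infty$. This proves the claim.

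**Part IV (Lower bound).** We use the van Trees argument (Gill and Levit, 1995) in a direction that depends on $X$. Give the $b_k$ independent priors with density $\sqrt K\cos^2(\pi\sqrt Kb_k/2)$, each with Fisher information $\pi^2K$. Give $\theta$ a prior of the same shape on $[-L,L]$.

Let $p$ be the joint density of parameters and data. For a function $h=h(X)\in\mathbb R^K$, put $S=\partial_\theta\log p-h^\top\nabla_b\log p$. Integration by parts gives $E\{(\hat\theta-\theta)S\}=1$ for any estimator with finite Bayes risk. That risk is therefore at least $1/ES^2$. By (5),

$$
ES^2=\frac{E\|\alpha-qXh\|^2}{1+q}+\pi^2K\,E\|h\|^2+A_0+\frac{\pi^2}{L^2}. \tag{6}
$$

The matrix $W=XX^\top/(1+\lambda)$ is $I\times I$ Wishart with $K$ degrees of freedom. Thus $EW=K\,\mathrm{Id}$ and $EW^2=K(K+I+1)\mathrm{Id}$. If $K>I+1$, then $EW^{-1}=\mathrm{Id}/(K-I-1)$. In each of the following cases, the first two terms of (6) sum to at most $A\{(1-t)^2+t^2/g\}$ for every real $t$.

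*Case $s\le I$.* Let $K$ be the least multiple of $3(r+1)$ that is at least $s^{2/3}I^{1/3}$, so that $\lambda\le1$. Take $h=tX^\top\alpha/(K\lambda)$. Then

$$
\frac1g=\frac{I+1}K+\frac{\pi^2(1+q)}{q\lambda},\qquad g\ge c\min\Big\{\frac KI,\frac{s^2}{K^2}\Big\}\ge c\min\Big\{\Big(\frac sI\Big)^{2/3},\frac{s^2}{r^2}\Big\}.
$$

*Case $s>I$.* Let $K$ be the least multiple of $3(r+1)$ that is at least $2(I+1)$. Take $h=tX^\top(XX^\top)^{-1}\alpha/q$. Then

$$
g=\frac{q\lambda}{2\pi^2(1+q)}\ge\frac{cs}I .
$$

In both cases $K\le4I$, because $r\le I/3$, and $g\le\lambda$. Choose $t=g/(1+g)$ and let $L\to\infty$. The price is at least

$$
\frac{A+A_0}{A/(1+g)+A_0}-1=\frac{gA}{A+(1+g)A_0}\ge\frac{gA}{A+I}\ge cg .
$$

This proves (b). ∎

### B.3 Proof for Theorem 3

We split an arbitrary vector into $O(\log J)$ pieces, each of which has room to be shifted in time. Stationarity then reduces each pair of pieces to windowed sinusoids.

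**Part I (Representation).** After rescaling, $\Sigma\in\mathcal S(s)$ has a nonnegative, nonincreasing, convex autocovariance. It can therefore be written as

$$
\Sigma_{jk}=\gamma_0+\sum_{h=1}^{J-1}\gamma_h(h-|j-k|)_+,\qquad\gamma_0,\gamma_h\ge0 .
$$

With $1_h$ the indicator of $\{0,\dots,h-1\}$, this gives

$$
\|v\|_\Sigma^2=\gamma_0\Big|\sum_jv_j\Big|^2+\sum_{h\ge1}\gamma_h\|v*1_h\|^2. \tag{7}
$$

We use (7) to define $\|v\|_\Sigma$ for every finitely supported complex sequence on $\mathbb Z$. Write $\nabla_hp(j)=p(j)-p(j-h)$ and $\nabla=\nabla_1$. Then $\|\nabla p\|_\Sigma^2=\sum_{h\ge1}\gamma_h\|\nabla_hp\|^2$.

Hardy's inequality states that $\sum_nn^{-2}|x_1+\dots+x_n|^2\le4\sum_n|x_n|^2$. Applied to each residue class modulo $h$, it gives

$$
\sum_{j\ge1}\min(1,h/j)^2|p(j)|^2\le16\|\nabla_hp\|^2\qquad\text{if }p(j)=0\text{ for }j\le0. \tag{8}
$$

**Part II (Localization).** Fix $v\in\mathbb R^J$, and let $S=\sum_jv_j$. Let $b$ be the uniform probability vector on a fixed set of $\lceil J/8\rceil$ consecutive integers in $[J/4,3J/4]$. The Cauchy–Schwarz and Young inequalities give

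$$
\|v*1_h\|^2\ge\frac{h^2S^2}{2J},\qquad\frac{h^2}{2J}\le\|b*1_h\|^2\le\frac{8h^2}J. \tag{9}
$$

Hence $\|Sb\|_\Sigma\le4\|v\|_\Sigma$. Write $v=Sb+\nabla\varphi$, where $\varphi$ is supported on $\{1,\dots,J-1\}$. Then $\|\nabla\varphi\|_\Sigma\le5\|v\|_\Sigma$.

For $1\le j\le J-1$ and $m\in\mathbb Z$, put

$$
d(j)=\min(j,J-j),\qquad\chi_m(j)=\Big(1-\Big|4\log\frac j{J-j}-m\Big|\Big)_+ ,
$$

and set $\chi_m=0$ elsewhere. These functions sum to one on $\{1,\dots,J-1\}$, and $O(\log J)$ of them are nonzero. The derivative of $\log\{x/(J-x)\}$ lies in $[1/d(x),2/d(x)]$ and is at least $4/J$. This has two consequences.

First, the support $P$ of each $\chi_m$ is an interval with

$$
\mathrm{diam}\,P\le\min(J/8,L_P),\qquad L_P=\min_{j\in P}d(j). \tag{10}
$$

The support of $b$ also satisfies (10). Second, $\sum_m|\nabla_h\chi_m(j)|^2\le C\min\{1,h/d(j)\}^2$ for $1\le j\le J-1$.

Now $\nabla_h(\chi_m\varphi)(j)=\chi_m(j-h)\nabla_h\varphi(j)+\varphi(j)\nabla_h\chi_m(j)$. Applying (8) at both ends of the trial gives $\sum_m\|\nabla_h(\chi_m\varphi)\|^2\le C\|\nabla_h\varphi\|^2$. We have thus written

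$$
v=Sb+\sum_m\nabla(\chi_m\varphi),\qquad\|Sb\|_\Sigma^2+\sum_m\|\nabla(\chi_m\varphi)\|_\Sigma^2\le C\|v\|_\Sigma^2. \tag{11}
$$

Each piece has the form $Tp$, where $T$ is the identity or $\nabla$, and $p$ is supported on a fixed interval satisfying (10).

**Part III (The test set).** Take two pieces $Tp$ and $T'p'$, possibly equal, with intervals $P$ and $P'$. Put $L=\max(L_P,L_{P'})$, $n=\lfloor L/8\rfloor$ and $G=P'-P$. Then $\mathrm{diam}\,G\le\min(J/4,2L)$ and $\max_{k\in G}|k|\le J-L-1$. Define the windows

$$
a(j)=\Big(1-\frac{|j|}{n+1}\Big)_+,\qquad a'(j)=\Big(1-\frac{\mathrm{dist}(j,\,G+[-n,n])}{n+1}\Big)_+ .
$$

Their cross-correlation $\sum_ja(j)a'(j+k)$ equals $n+1$ for $k\in G$. It is supported on the interval $G+[-3n,3n]$, which has $M\le CL$ points. For the $M$ frequencies $\omega=2\pi l/M$, put

$$
a_\omega(j)=a(j)e^{-\mathrm i\omega j},\qquad a'_\omega(j)=a'(j)e^{\mathrm i\omega j}.
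$$

The union of the supports of $Ta_\omega$ and $T'a'_\omega$ has diameter at most $\max(J-L+3n,\ J/4+4n+1)\le J-1$. The two sequences can therefore be translated together into $\{1,\dots,J\}$.

After this translation, let $x$ and $x'$ range over their respective nonzero real and imaginary parts, scaled to unit Euclidean length. Let $\mathcal N$ consist of the nonzero vectors $x\pm2^kx'$, over all pairs of pieces, all frequencies, and all integers $|k|\le1+\log_2(1+s)$. This set depends on neither $v$ nor $\Sigma$, and $|\mathcal N|\le CJ(\log J)^2\log(2+s)$.

Let $\Sigma'\in\mathcal S(s)$, and write $\delta_{\mathcal N}=\delta_{\mathcal N}(\Sigma',\Sigma)$. Let $\Delta(\cdot,\cdot)$ be the translation-invariant bilinear form of $\Sigma'-\Sigma$, extended by zero at lags $J$ and beyond. Since $\mathrm{Id}\preceq\Sigma\preceq(1+s)\mathrm{Id}$, some allowed $k$ has $2^k\|x'\|_\Sigma/\|x\|_\Sigma\in[1,2)$. Polarization then gives $|\Delta(x,x')|\le(5/4)\delta_{\mathcal N}\|x\|_\Sigma\|x'\|_\Sigma$. Summing over real and imaginary parts,

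$$
|\Delta(Ta_\omega,T'a'_\omega)|\le3\delta_{\mathcal N}\|Ta_\omega\|_\Sigma\|T'a'_\omega\|_\Sigma. \tag{12}
$$

**Part IV (One pair of pieces).** By translation invariance, $\Delta(Tp,T'p')$ is a linear function of the cross-correlation $k\mapsto\sum_jp(j)p'(j+k)$, which is supported on $G$. Write $\hat p(\omega)=\sum_jp(j)e^{-\mathrm i\omega j}$. Discrete Fourier inversion on $G+[-3n,3n]$ gives

$$
\Delta(Tp,T'p')=\frac1{M(n+1)}\sum_\omega\hat p(-\omega)\,\hat p'(\omega)\,\Delta(Ta_\omega,T'a'_\omega). \tag{13}
$$

We claim that

$$
\frac1{M(n+1)}\sum_\omega|\hat p(\omega)|^2\|Ta_\omega\|_\Sigma^2\le C\|Tp\|_\Sigma^2, \tag{14}
$$

and likewise for the primed quantities. Both windows are bounded by one, are $(8/L)$-Lipschitz, and have $O(L)$ points of support, so one proof covers both.

Suppose $T=\nabla$. Then $\|\nabla_ha_\omega\|^2\le CL\{|1-e^{\mathrm i\omega h}|^2+\min(1,h/L)^2\}$. The support of $\nabla_hp$ meets each residue class modulo $M$ at most twice, so Parseval's identity gives

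$$
\frac1M\sum_\omega|\hat p(\omega)|^2|1-e^{\mathrm i\omega h}|^2\le2\|\nabla_hp\|^2,\qquad\frac1M\sum_\omega|\hat p(\omega)|^2=\|p\|^2 .
$$

Since $P$ has at most $2L$ points, (8) gives $\min(1,h/L)^2\|p\|^2\le64\|\nabla_hp\|^2$. Multiplying by $\gamma_h$ and summing over $h$ proves (14).

Suppose instead that $T$ is the identity. Then $p=Sb$ and $L\ge J/4$. By (7) and (9), $\|a_\omega\|_\Sigma^2\le CJ^2\|b\|_\Sigma^2$. Also $\|p\|^2\le8S^2/J$, so (14) again follows.

Combining (12)–(14) with the Cauchy–Schwarz inequality gives

$$
|\Delta(Tp,T'p')|\le C\delta_{\mathcal N}\|Tp\|_\Sigma\|T'p'\|_\Sigma .
$$

**Part V (Conclusion).** Sum this bound over all pairs of the $O(\log J)$ pieces. By (11) and the Cauchy–Schwarz inequality, $|\Delta(v,v)|\le C(\log J)\,\delta_{\mathcal N}\|v\|_\Sigma^2$. Hence $\mathcal N$ is an $(\varepsilon,C\log J)$ test set for every $\varepsilon$.

Proposition 1 with $R=s$ and $\varepsilon^2=C\kappa(\log J)^2\log(JsI)/I$ gives the bound. By (7), positive semidefiniteness is automatic, so $\mathcal S(s)$ is a polytope in the $J$ autocovariances. The constraints (2) are linear, which proves the computational claim. ∎
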